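\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lam}{\lambda}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the equilibrium theorem for the eigenvalues of
banded block Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux attached a vector equilibrium problem to every plane algebraic curve.
For two classes of banded block Toeplitz matrices he showed that one component
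of the minimizer, together with explicit point masses, is the limiting
eigenvalue distribution. We give a short proof of these results, including the
description of the limit set and of the outliers. The equilibrium measures are
the Laplacians of a concave sequence of subharmonic functions, and one
inequality between the roots and the coefficients of a polynomial determines
all the masses. The asymptotics of the characteristic polynomial come from
averaging Jacobi's minor identity over twisted circulants. Widom's determinant
expansion is not needed, and multiple roots or singular blocks require no
separate treatment.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Fix integers $r,\alpha,\beta\ge1$ and a symbol
$A(z)=\sum_{k=-\alpha}^{\beta}A_kz^k$ with $A_k\in\C^{r\times r}$. We study
the spectrum $\spec T_n(A)$, as $n\to\infty$, of the block Toeplitz matrix
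\[
T_n(A)=(A_{a-b})_{a,b=1}^n ,
\]
where $A_k=0$ for $k\notin[-\alpha,\beta]$. Write
\begin{equation}\label{f}
f(z,\lam):=\det(A(z)-\lam I)=\sum_{k=-q}^{p}f_k(\lam)z^k,
\qquad f_{-q}f_p\not\equiv0 .
\end{equation}
As in \cite{Del}, we assume throughout that $p,q\ge1$. The roots of the
polynomial $z^qf(z,\lam)$ are listed with multiplicity so that
\begin{equation}\label{order}
|z_1(\lam)|\le\dots\le|z_{p+q}(\lam)|.
\end{equation}
Missing roots are put at $\infty$, and all of them are if
$f(\cdot,\lam)\equiv0$. The roots are finite and non-zero outside the set
$\Lambda=\{\lam_1,\dots,\lam_L\}$ of zeros of $f_{-q}f_p$. Let
\[
\Gamma_k:=\{\lam\in\C: |z_{q+k}(\lam)|=|z_{q+k+1}(\lam)|\},\qquad -q<k<p .
\]
For $\lam\notin\Gamma_0$ choose $\rho$ with $|z_q(\lam)|<\rho<|z_{q+1}(\lam)|$
and set
\begin{equation}\label{C0}
C_0(\lam):=\det\left(\frac1{2\pi i}\oint_{|z|=\rho}
z^{a-b}(A(z)-\lam I)^{-1}\frac{dz}{z}\right)_{a,b=1}^{\alpha}.
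\end{equation}
The same $\rho$ serves for nearby $\lam$, so $\Gamma_0$ is closed and $C_0$ is
holomorphic on $\C\setminus\Gamma_0$. We denote the zero set of $C_0$ by $G_0$
and work under the following hypothesis.
\begin{itemize}
\item[(H)] $\Gamma_0$ has no interior points, and every zero of $C_0$ is
isolated.
\end{itemize}
It covers both classes of symbols in the main theorem of \cite{Del}.

\begin{proposition}\label{prop:classes} (Two classes of symbols).
Hypothesis (H) holds in each of these cases:
\begin{itemize}
\item[(a)] $\C\setminus\Gamma_0$ is connected and $\Gamma_0$ has no interior
points;
\item[(b)] the matrices $T_n(A)$ are lower Hessenberg, that is, they vanish
above the first scalar superdiagonal.
\end{itemize}
\end{proposition}

We recall the history. For $r=1$, Schmidt and Spitzer \cite{SS} found the limit
set of the spectra and Hirschman \cite{Hir} found the limiting distribution.
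Widom \cite{Wid} treated the block case, using potential theory. Duits and
Kuijlaars \cite{DK} characterized the scalar limit by a vector equilibrium
problem. This was carried over to rational symbols in \cite{DD}, and to block
symbols and arbitrary algebraic curves by Delvaux
\cite[Theorems 2.13, 2.15 and 3.1]{Del}. These three theorems are the ones
proved here.

The argument in \cite{Del} quotes Widom's expansion of $\det(T_n(A)-\lam I)$
as a sum over the $q$-element sets of roots, and reaches multiple roots by
continuity. It computes masses and potentials by contour deformation, bounds
the energy from below by balayage, and refers to \cite{DD,DK} for positivity
and for the concluding steps. More recently, Koekenbier and Schulz-Baldes
obtained the limit set by transfer matrices, under different hypotheses, first
for invertible outer blocks \cite{KS1} and then, by perturbation, for singular
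ones \cite{KS2}. Their approach also goes through an expansion of Widom type.

We replace these steps by two devices. The first is the sequence of functions
\begin{equation}\label{uk}
u_k:=\log|f_p|+\sum_{j>q+k}\log|z_j|=\log|f_{-q}|-\sum_{j\le q+k}\log|z_j|,
\qquad -q\le k\le p,
\end{equation}
on $\C\setminus\Lambda$. It is subharmonic in $\lam$, which makes the measures
positive. It is concave in $k$, because
\begin{equation}\label{second}
2u_k-u_{k-1}-u_{k+1}=\log|z_{q+k+1}/z_{q+k}|\ge0 .
\end{equation}
This one identity gives the masses, the variational conditions and the limit
set. The second device is a circulant with a twist parameter $\xi$. One of its
minors is a polynomial in $\xi$ which equals $\det(T_n(A)-\lam I)$ at $\xi=0$
and is easy to estimate on a circle.

Several ingredients have precedents. The products in \eqref{uk} are central in
\cite{Wid,DK,Del}. The function $u_0$ is the minimum of the Ronkin function of
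$f(\cdot,\lam)$, which Wang, Song and Wang \cite{WSW} use as a spectral
potential. Lemma~\ref{lem:newton} is an estimate of the classical kind studied
by Ostrowski \cite{Ost}. Jacobi's identity is a standard tool for Toeplitz
determinants \cite{BW}, and Alekseyev and Khomovsky \cite[Section 6.1]{AK}
apply it to an ordinary circulant to recover Widom's formula for scalar
balanced bands. Corner parameters like $\xi$ appear in \cite{Mol}. What we add
to the circulant method is the average over $\xi$, which yields the
determinant \eqref{C0} for any $\alpha$ and $\beta$. Finally, our proof of
Proposition~\ref{prop:classes} follows the plan of \cite[Section 5.2]{Del},
with Eisenstein's argument in place of a Riemann surface.

Sections~\ref{sec:curve} and~\ref{sec:toep} state the theorems, and
Section~\ref{sec:proofs} proves them. An example and some remarks follow in
Sections~\ref{sec:ex} and~\ref{sec:rem}.

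\section{The equilibrium problem of an algebraic curve}\label{sec:curve}

In this section $f=\sum_{k=-q}^pf_k(\lam)z^k$ has arbitrary polynomial
coefficients, with $p,q\ge1$ and $f_{-q}f_p\not\equiv0$. It need not come from
a symbol. We keep the notation $z_j$, $\Lambda$, $\Gamma_k$, $u_k$.

\subsection{Definitions}

On $\{-q,\dots,p\}$, let $k\mapsto m_k$ be the least concave majorant of
$k\mapsto\deg f_k$. Let $k\mapsto m_k^{(l)}$ be the greatest convex minorant of
the order of vanishing of $f_k$ at $\lam_l$. The zero polynomial has degree
$-\infty$ and order $+\infty$. Put
\[
\tilde m_k:=m_k-\sum_{l=1}^Lm_k^{(l)},\qquad
\wG_k:=\overline{\Gamma_k\setminus\Lambda}.
\]

Outside a finite set $E\supset\Lambda$, the roots, listed with multiplicity,
are given locally by holomorphic functions $\zeta_1,\dots,\zeta_{p+q}$ without
zeros. We call these the \emph{branches}. Let $Z$ be the set of points of
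$\C\setminus E$ at which two branches with non-constant ratio have the same
modulus. On the analytic arcs of $Z$ we define, for $-q<k<p$,
\begin{equation}\label{mu}
d\mu_k:=\frac1{2\pi i}\sum_{j=1}^{q+k}
\left(\frac{z_{j+}'}{z_{j+}}-\frac{z_{j-}'}{z_{j-}}\right)d\lam .
\end{equation}
Here $+$ and $-$ denote boundary values from the left and the right of the
oriented arc. We also set $\mu_{-q}=\mu_p=0$. The next lemma shows that
\eqref{mu} makes sense.

\begin{lemma}\label{lem:arcs} (The arcs).
\begin{itemize}
\item[(a)] $Z$ has area zero. With countably many exceptions, each point of $Z$
has a neighborhood that $Z$ cuts in two along a single analytic arc.
\item[(b)] On each side of such an arc, and near each point outside $Z\cup E$,
the $z_j$ can be taken to be branches. The set $\Gamma_k\setminus(Z\cup E)$ is
open.
\item[(c)] If \eqref{mu} does not vanish identically on such an arc, then there
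are branches $\zeta_a,\zeta_b$ with non-constant ratio such that
$|\zeta_a|=|\zeta_b|=|z_{q+k}|=|z_{q+k+1}|$ on the arc.
\end{itemize}
\end{lemma}

If $\Gamma_k$ has no interior points, then $\Gamma_k\subset Z\cup E$ by (b),
so $\Gamma_k$ has area zero. By (c), $\mu_k$ is then the measure that
\cite{Del,DK} define by \eqref{mu} on the arcs of $\Gamma_k$.

\subsection{The minimizer}

The logarithmic potential and the energies are
\[
U^\mu(\lam)=\int\log\frac1{|\lam-x|}\,d\mu(x),\qquad
I(\mu,\nu)=\int U^\mu\,d\nu,\qquad I(\mu)=I(\mu,\mu).
\]
A finite positive measure has \emph{finite energy} if the double integral
$I(\mu)$ converges absolutely. A vector $\vec\nu=(\nu_k)_{-q<k<p}$ of positive
measures is \emph{admissible} if each $\nu_k$ has finite energy, is supported
on $\wG_k$, and has mass $\tilde m_k$. Its energy is
\[
J(\vec\nu):=\sum_{k=-q+1}^{p-1}\Big(I(\nu_k)+\int Q_k\,d\nu_k\Big)
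-\sum_{k=-q+1}^{p-2}I(\nu_k,\nu_{k+1}),
\]
with the external fields
\[
Q_k(\lam):=\sum_{l=1}^L\big(2m_k^{(l)}-m_{k-1}^{(l)}-m_{k+1}^{(l)}\big)
\log\frac1{|\lam-\lam_l|}.
\]
Terms with coefficient zero are omitted.

\begin{theorem}\label{thm:eq} (Equilibrium problem).
For every $f$ as above:
\begin{itemize}
\item[(a)] $\vec\mu=(\mu_k)_{-q<k<p}$ is admissible.
\item[(b)] For $-q<k<p$ there is a real constant $\ell_k$ such that
\[
2U^{\mu_k}-U^{\mu_{k-1}}-U^{\mu_{k+1}}+Q_k=\ell_k
\quad\text{at every point of }\wG_k .
\]
\item[(c)] $J(\vec\nu)>J(\vec\mu)$ for every admissible $\vec\nu\ne\vec\mu$.
\end{itemize}
\end{theorem}

When all the $\Gamma_k$ have area zero, this is \cite[Theorem 2.13]{Del}.

\subsection{Roots whose moduli agree on an open set}

Theorem~\ref{thm:eq} allows $\Gamma_k$ to have interior points. In that
situation \cite{Del} uses a smaller set $\Gamma_k^*$. It consists of the
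$\lam_l$ with $m_k^{(l)}>0$, and of those $\lam\in\Gamma_k\setminus\Lambda$ for
which, under some labeling \eqref{order}, the ratio $z_{q+k}/z_{q+k+1}$ takes
infinitely many values in every neighborhood of $\lam$. Let $\wG_k^*$ be
$\Gamma_k^*$ without its isolated points. The following statement is
\cite[Theorem 2.15]{Del}.

\begin{corollary}\label{cor:mod}
Formula \eqref{mu} on the arcs of $\Gamma_k^*$ defines the same measure
$\mu_k$, and Theorem~\ref{thm:eq} holds with $\wG_k^*$ in place of $\wG_k$.
\end{corollary}

\section{The measure $\mu_0$ and the eigenvalues of $T_n(A)$}\label{sec:toep}

We return to the curve \eqref{f}. Counting eigenvalues with algebraic
multiplicity, put
\[
\mu_{0,n}:=\frac1n\sum_{\lam\in\spec T_n(A)}\delta_\lam .
\]
A point belongs to $\liminf\spec T_n(A)$ if each of its neighborhoods meets
$\spec T_n(A)$ for all large $n$. It belongs to $\limsup\spec T_n(A)$ if each
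of its neighborhoods does so for infinitely many $n$.

\begin{theorem}\label{thm:eig} (Limiting eigenvalue distribution).
Assume (H), for instance case (a) or (b) of Proposition~\ref{prop:classes}.
Then:
\begin{itemize}
\item[(a)] $\liminf\spec T_n(A)=\limsup\spec T_n(A)=\Gamma_0\cup G_0$.
\item[(b)] For every bounded continuous function $\phi$ on $\C$,
\[
\lim_{n\to\infty}\int\phi\,d\mu_{0,n}
=\int\phi\,d\mu_0+\sum_{l=1}^Lm_0^{(l)}\phi(\lam_l).
\]
\item[(c)] If $\lam\in G_0$ is a zero of $C_0$ of order $j$, then every
sufficiently small open disk around $\lam$ contains exactly $j$ eigenvalues of
$T_n(A)$ for all large $n$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3.1]{Del}. Together with Theorem~\ref{thm:eq}, it
identifies the non-atomic part of the limiting distribution with a component of
the minimizer of $J$.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

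We use textbook facts about subharmonic functions \cite{Ran} and the theorems
of Hurwitz, Puiseux and B\'ezout. We also use the following two standard
results.

\emph{Jacobi's identity.} If $M$ is invertible, a principal minor of $M$ equals
$\det M$ times the complementary principal minor of $M^{-1}$.

\emph{Positivity of the energy.} If $\mu,\nu$ are finite positive measures on
$\C$ with finite energy, then $I(\mu,\nu)$ converges absolutely. If they also
have the same mass, then $I(\mu-\nu)\ge0$, with equality only for $\mu=\nu$.
The supports may be unbounded. See \cite[Theorem 2.5]{CKL}, or
\cite[Proposition 3.1 and Section 2.3]{HK}.

\begin{proof}[Proof of Lemma~\ref{lem:arcs}]
Locally, $Z$ is the union of the zero sets of finitely many non-constant
harmonic functions $\log|\zeta_a/\zeta_b|$. Near any of its points it is
therefore a finite union of analytic arcs through that point. Two such arcs
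either coincide locally or meet only at the point. This gives (a).

On a connected open set that avoids $Z\cup E$ and carries the branches, each
difference $|\zeta_a|-|\zeta_b|$ is everywhere positive, everywhere negative or
identically zero. This gives (b).

For (c), let $S_\pm$ index the branches that represent $z_1,\dots,z_{q+k}$ on
the two sides. The sum in \eqref{mu} is the logarithmic derivative of
$\prod_{a\in S_+\setminus S_-}\zeta_a\big/\prod_{b\in S_-\setminus S_+}\zeta_b$.
The two products have equally many factors, so $\zeta_a/\zeta_b$ is
non-constant for some $a\in S_+\setminus S_-$ and $b\in S_-\setminus S_+$. On
the $+$ side we have $|\zeta_a|\le|z_{q+k}|\le|z_{q+k+1}|\le|\zeta_b|$, and on
the $-$ side the same holds with $a$ and $b$ exchanged. By continuity the four
moduli agree on the arc.
\end{proof}

\subsection{The functions $u_k$}

For $\lam\notin\Lambda$ and real $t$, Jensen's formula gives
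\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|f(e^{t+is},\lam)|\,ds
=\log|f_p|-qt+\sum_{j=1}^{p+q}\max(t,\log|z_j|)\ \ge\ u_k+kt .
\end{equation}
For $k=0$ equality holds if $|z_q|\le e^t\le|z_{q+1}|$.

\begin{lemma}\label{lem:newton} (Roots and coefficients).
For $\lam\notin\Lambda$, let $k\mapsto h_k(\lam)$ be the least concave majorant
of $k\mapsto\log|f_k(\lam)|$. Then $|u_k(\lam)-h_k(\lam)|\le(p+q)\log2$.
\end{lemma}

\begin{proof}
Vieta's formulas give $|f_k|\le2^{p+q}e^{u_k}$ for all $k$. Since $u_k$ is
concave in $k$ by \eqref{second}, it follows that $h_k\le u_k+(p+q)\log2$.
Conversely, a supporting line of $h$ at $k$ provides a number $t$ with
$\log|f_j|+jt\le h_k+kt$ for all $j$. Then $|f|\le(p+q+1)e^{h_k+kt}$ on
$|z|=e^t$, and \eqref{jensen} gives $u_k\le h_k+\log(p+q+1)$.
\end{proof}

\begin{proposition}\label{prop:pot} (Potentials).
For $-q\le k\le p$, the measure $\mu_k$ is positive, has mass $\tilde m_k$ and
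finite energy, and its potential is continuous on $\C$. For some real constant
$c_k$,
\begin{equation}\label{rep}
u_k=c_k-U^{\mu_k}+\sum_{l=1}^Lm_k^{(l)}\log|\lam-\lam_l| .
\end{equation}
\end{proposition}

\begin{proof}
Put $v_k:=u_k-\sum_lm_k^{(l)}\log|\lam-\lam_l|$. For $k=-q$ and $k=p$ we have
$u_k=\log|f_k|$, so $v_k$ is constant and $\tilde m_k=0$. Now let $-q<k<p$.

\emph{Growth.} By the definitions of $m_k$ and $m_k^{(l)}$, we have
$h_k=m_k\log|\lam|+O(1)$ as $\lam\to\infty$, and
$h_k=m_k^{(l)}\log|\lam-\lam_l|+O(1)$ as $\lam\to\lam_l$.
Lemma~\ref{lem:newton} therefore gives
\begin{equation}\label{growth}
v_k(\lam)=\tilde m_k\log(1+|\lam|)+O(1),\qquad
\text{uniformly on }\C\setminus\Lambda .
\end{equation}

\emph{Subharmonicity.} Outside $E$,
\[
u_k=\max_{|S|=p-k}\log\Big|f_p\prod_{a\in S}\zeta_a\Big|
\]
is locally a maximum of harmonic functions. Near $\lam_0\in E$, Puiseux's
theorem makes the branches meromorphic functions of some root of $\lam-\lam_0$.
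So there $v_k$ is a maximum of finitely many functions of the form
$s\log|\lam-\lam_0|+c+o(1)$. Being bounded, it has a finite limit at $\lam_0$.
Finite sets are removable for bounded subharmonic functions, so $v_k$ extends
to a continuous subharmonic function on $\C$.

\emph{The Laplacian.} The positive measure $\sigma:=\frac1{2\pi}\Delta v_k$ has
no atoms, because $v_k$ is finite. It vanishes off $Z\cup E$ by
Lemma~\ref{lem:arcs}(b). On the two sides of an arc of $Z$ we have
$u_k=\re\varphi_\pm$, where
$\varphi_\pm=\log f_{-q}-\sum_{j\le q+k}\log z_{j\pm}$. By Green's formula,
$\Delta u_k$ is there the jump of the normal derivative times arc length. By
the Cauchy--Riemann equations this equals
$\frac1i(\varphi_-'-\varphi_+')\,d\lam$, which is $2\pi$ times \eqref{mu}. Only
countably many points remain, so $\sigma=\mu_k$.

\emph{Mass and potential.} The mean of $v_k$ over $|\lam|=R$ equals a constant
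plus $\int_1^R\mu_k(\{|x|\le t\})\,dt/t$. Comparison with \eqref{growth} shows
that $\mu_k(\C)=\tilde m_k$ and that
\[
\int\log^+|x|\,d\mu_k(x)=\int_1^\infty\mu_k(\{|x|>t\})\,\frac{dt}t<\infty .
\]
Hence $-U^{\mu_k}$ is subharmonic, and $v_k+U^{\mu_k}$ is harmonic on $\C$. The
latter is bounded below, by \eqref{growth} and the inequality
$\log^+|\lam-x|\le\log(1+|\lam|)+\log(1+|x|)$. So it is constant, which proves
\eqref{rep} and the continuity of $U^{\mu_k}$. The same inequality gives
\[
\int\big|\log|\lam-x|\big|\,d\mu_k(x)
=U^{\mu_k}(\lam)+2\int\log^+|\lam-x|\,d\mu_k(x)=O(\log(2+|\lam|)).
\]
The right side is $\mu_k$-integrable, so $\mu_k$ has finite energy.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:eq} and Corollary~\ref{cor:mod}}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Part (a) follows from Proposition~\ref{prop:pot} and Lemma~\ref{lem:arcs}(c).

Inserting \eqref{rep} in \eqref{second}, we obtain on $\C\setminus\Lambda$
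\[
\Phi_k:=2U^{\mu_k}-U^{\mu_{k-1}}-U^{\mu_{k+1}}+Q_k
=\ell_k-\log|z_{q+k+1}/z_{q+k}|,
\]
with $\ell_k=2c_k-c_{k-1}-c_{k+1}$. Thus $\Phi_k=\ell_k$ on
$\Gamma_k\setminus\Lambda$. Suppose that $\lam_l\in\wG_k$. The potentials are
continuous, so $Q_k$ stays bounded as $\lam\to\lam_l$ along $\Gamma_k$, and its
$l$th coefficient must vanish. Hence $\Phi_k$ is continuous on $\wG_k$, and (b)
follows.

Let $\vec\nu$ be admissible. All the mutual energies below converge absolutely,
and by (b) so does $\int Q_k\,d\nu_k$. Put $\tau_k=\nu_k-\mu_k$ and
$\tau_{-q}=\tau_p=0$. Expanding the quadratic functional gives
\[
J(\vec\nu)-J(\vec\mu)=\sum_{k=-q+1}^{p-1}\int\Phi_k\,d\tau_k
+\frac12\sum_{k=-q}^{p-1}I(\tau_{k+1}-\tau_k).
\]
Each $\tau_k$ has total mass zero, so the first sum vanishes by (b). By
positivity of the energy the second sum is non-negative, and it vanishes only
if $\tau_{k+1}=\tau_k$ for all $k$. Since $\tau_{-q}=0$, this means
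$\vec\nu=\vec\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mod}]
Near a point of $\Gamma_k\setminus(Z\cup E)$, any choice of $z_{q+k}$ and
$z_{q+k+1}$ is a pair of branches with constant ratio. So
$\Gamma_k^*\subset Z\cup E$. By Lemma~\ref{lem:arcs}(c), every arc that carries
mass of $\mu_k$ lies in $\Gamma_k^*$. The measure is therefore unchanged, and
it is carried by $\wG_k^*\subset\wG_k$. Passing to $\wG_k^*$ only shrinks the
class of competitors, and $\vec\mu$ stays in that class.
\end{proof}

\subsection{Asymptotics of the characteristic polynomial}

The next statement is Widom's limit formula \cite{Wid} for banded symbols. It
does not require (H).

\begin{proposition}\label{prop:det}
Every point of $\C\setminus\Gamma_0$ is the center of a disk $D$ carrying a
holomorphic function $g$, with $\re g=u_0$ on $D\setminus\Lambda$, such that
\[
e^{-(n+\alpha)g(\lam)}\det(T_n(A)-\lam I)\longrightarrow C_0(\lam)
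\qquad\text{uniformly on }D .
\]
\end{proposition}

\begin{proof}
Write $B(z)=A(z)-\lam I=\sum_kB_kz^k$. Choose $D$, $\rho$ and $0<\theta<1$ so
that $|z_q|<\theta\rho$ and $\rho/\theta<|z_{q+1}|$ on $\overline D$. On the
annulus $\theta\rho\le|z|\le\rho/\theta$, the function $f=\det B$ has no zeros
and has winding number zero. So $\log f$ has a branch there that is holomorphic
in $(z,\lam)$. Let $g(\lam)$ be its mean over $|z|=\rho$. Then $\re g=u_0$ by
\eqref{jensen}.

Put $N=n+\alpha$ and let $|\xi|=\rho^N$. If $\phi=\sum_j\phi_jz^j$ is
holomorphic on the closed annulus, Cauchy's estimates give
\begin{equation}\label{trap}
\av{\phi}:=\frac1N\sum_{z^N=\xi}\phi(z)=\sum_{m\in\mathbb Z}\phi_{mN}\,\xi^m
=\phi_0+O(\theta^N\|\phi\|_\infty).
\end{equation}
Consider the twisted block circulant
\[
M:=\big(\av{z^{b-a}B}\big)_{a,b=1}^N=V^{-1}\diag\big(B(z)\big)_{z^N=\xi}\,V .
\]
Here $V$ has the blocks $z^bI$ and $V^{-1}$ has the blocks $z^{-a}I/N$, with
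$z$ running over the $N$th roots of $\xi$. This diagonalization shows that
\[
\det M=e^{N\av{\log f}},\qquad M^{-1}=\big(\av{z^{b-a}B^{-1}}\big)_{a,b=1}^N .
\]

The $(a,b)$ block of $M$ is $\sum_mB_{a-b+mN}\,\xi^m$. If $a,b\le n$ and $m<0$,
then $a-b+mN<-\alpha$ and the term vanishes. Hence the leading $rn\times rn$
minor of $M$ is a \emph{polynomial} $P_n(\xi)$, and
$P_n(0)=\det(T_n(A)-\lam I)$. By Jacobi's identity and \eqref{trap},
\[
P_n(\xi)=e^{N\av{\log f}}\det\big(\av{z^{b-a}B^{-1}}\big)_{a,b=1}^{\alpha}
=e^{Ng}\big(C_0+O(N\theta^N)\big),
\]
uniformly for $\lam\in D$ and $|\xi|=\rho^N$. To match \eqref{C0} we reversed
the order of both the block rows and the block columns. Since $P_n(0)$ is the
mean of $P_n$ over the circle $|\xi|=\rho^N$, it obeys the same estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eig}}

\emph{Points outside $\Gamma_0$.} Apply Hurwitz's theorem to
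Proposition~\ref{prop:det}. For large $n$, the number of eigenvalues in a small
disk around $\lam\notin\Gamma_0$ is the order of vanishing of $C_0$ at $\lam$.
This proves (c), and it proves (a) outside $\Gamma_0$.

\emph{Weak convergence.} The measures $\mu_{0,n}$ have mass $r$ and are
supported in the disk $|\lam|\le\sum_k\|A_k\|$. Let $\nu$ be the weak limit of
a subsequence. If $\lam\notin\Gamma_0\cup G_0\cup\Lambda$, then a neighborhood
of $\lam$ is free of eigenvalues for large $n$. Along the subsequence,
Proposition~\ref{prop:det} therefore gives
\[
-U^\nu(\lam)=\lim\frac1n\log|\det(T_n(A)-\lam I)|=u_0(\lam).
\]
The excluded set has area zero, by (H) and Lemma~\ref{lem:arcs}. Taking
Laplacians and using \eqref{rep}, we find
\[
\nu=\frac1{2\pi}\Delta u_0=\mu_0+\sum_{l=1}^Lm_0^{(l)}\delta_{\lam_l}.
\]
The limit does not depend on the subsequence, which proves (b).

\emph{Points of $\Gamma_0$.} By (b), the support of $\nu$ lies in
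$\liminf\spec T_n(A)$. It remains to show that this support contains
$\Gamma_0$. Suppose that $\nu$ vanishes on a disk $D$ around
$\lam_0\in\Gamma_0$, so that $u_0$ is harmonic on $D$.

Either $\lam_0\notin\Lambda$, or $\lam_0=\lam_l$ with $m_0^{(l)}=0$. In both
cases $f_j(\lam_0)f_{j'}(\lam_0)\ne0$ for some $j\le0\le j'$. Thus
$z_{q+1}(\lam_0)\ne0$ and $z_q(\lam_0)\ne\infty$, and the common modulus of
these two roots is finite and positive. By continuity of the roots, the
function
\[
2u_0-u_{-1}-u_1=\log|z_{q+1}/z_q|\ge0
\]
tends to $0$ at $\lam_0$. It is superharmonic on $D$, because \eqref{rep}
extends $u_{\pm1}$ subharmonically to $\C$. By the minimum principle it
vanishes identically. Then $D\setminus\Lambda\subset\Gamma_0$, contrary to (H).
\qed

\subsection{Proof of Proposition~\ref{prop:classes}}

For large $|\lam|$, the function $f(\cdot,\lam)$ has no zeros on $|z|=1$ and
has winding number zero there. So $\lam\notin\Gamma_0$, and we may take
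$\rho=1$ in \eqref{C0}. Since $-\lam(A(z)-\lam I)^{-1}\to I$ uniformly on the
unit circle,
\begin{equation}\label{inf}
(-\lam)^{r\alpha}C_0(\lam)\to1\qquad\text{as }\lam\to\infty .
\end{equation}
This settles case (a).

In case (b), the only negative power of $z$ in $A(z)$ is a multiple of $z^{-1}$
in position $(r,1)$. At $z=0$, the minor complementary to this position is
triangular, with the superdiagonal entries of $A_0$ on its diagonal. So the
coefficient of $z^{-1}$ in $f$ does not depend on $\lam$, and no lower power
occurs. Since $q\ge1$, we get $q=1$. The polynomial $F:=zf$ thus has two
properties:
\begin{equation}\label{eis}
F(0,\lam)\text{ is a non-zero constant};\qquad
\text{the leading coefficient of $F$ in $\lam$ is }(-1)^rz .
\end{equation}

\emph{$F$ is irreducible.} If $F=F_1F_2$, then one factor, say $F_1$, has a
constant leading coefficient in $\lam$. Its degree in $\lam$ is then the degree
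of $F_1(0,\lam)$, which is zero by \eqref{eis}. So $F_1$ is constant. By
B\'ezout's theorem, a polynomial that has infinitely many zeros in common with
$F$ is now known to be a multiple of $F$.

\emph{No $\Gamma_k$ has interior points.} Otherwise $\Gamma_k$ contains a point
outside $Z\cup E$, and near it $\zeta_b=c\zeta_a$ for some $a\ne b$ and some
constant $c$. Then $F(cz,\lam)$ is a constant multiple of $F(z,\lam)$. The
first property in \eqref{eis} shows that the multiple is $1$, and the second
then shows that $c=1$. Hence $F$ divides $\partial_zF$, which is impossible.

\emph{$G_0$ is finite.} The integrand in \eqref{C0} is
$z^{a-b}\adj(A(z)-\lam I)/F(z,\lam)$. Inside the contour it can have poles only
at $0$ and at the simple root $z_1\ne0$ of $F$. By \eqref{eis}, the residue at
$0$ is a polynomial in $\lam$. Consequently there are a polynomial $R$ and an
integer $s$ such that
\[
C_0(\lam)=\frac{R(z_1(\lam),\lam)}
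{\big(z_1(\lam)\,\partial_zF(z_1(\lam),\lam)\big)^{s}}
\qquad\text{for all }\lam\notin\Gamma_0 .
\]
By \eqref{inf}, $F$ does not divide $R$. So $F$ and $R$ have finitely many
common zeros, and $G_0$ is finite. \qed

\section{An example}\label{sec:ex}

The curve $f=z^{-1}\big((1-\lam)z+1\big)(z^2-\lam-1)$ belongs to an example of
Widom that is analyzed in \cite[Section 6.2]{Del}. Here $q=1$, $p=2$ and
$\Lambda=\{\pm1\}$, and two roots have the same modulus everywhere. Formula
\eqref{uk} gives at once
\[
u_1=\tfrac12\log^+\big|(\lam-1)^2(\lam+1)\big|,\qquad
u_0=u_1+\tfrac12\log|\lam+1| .
\]
So $\mu_0=\mu_1$ is $3/2$ times the equilibrium measure of the lemniscate
$|(\lam-1)^2(\lam+1)|=1$, and $\frac1{2\pi}\Delta u_0$ has in addition an atom
of mass $1/2$ at $-1$. These masses agree with those found in \cite{Del}.

\section{Concluding remarks}\label{sec:rem}

\textbf{1. Finiteness of $G_0$.} Theorem~\ref{thm:eig} only needs the zeros of
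$C_0$ to be isolated, but $G_0$ is finite in case (a) of
Proposition~\ref{prop:classes} as well. Locally, residues express $C_0$
rationally in terms of $\lam$ and the branches. Hence
$\sum_ja_j(\lam)C_0(\lam)^j=0$ for some polynomials $a_j$ with
$a_0\not\equiv0$. This equation persists on the connected set
$\C\setminus\Gamma_0$, so $a_0$ vanishes on $G_0$.

\smallskip\noindent
\textbf{2. Scope.} The conclusion of Theorem~\ref{thm:eig} can fail without a
hypothesis such as (H); see \cite[Section 6.3]{Del}. We have not revisited the
auxiliary results of \cite{Del} on the number of components of $\Gamma_k$, on
multiplicities at finite $n$, or on generalized eigenvalues. None of them is
used above.

\end{document}
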